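\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Span}{span}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\hook}{\mathbin{\lrcorner}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Invariant Spinors via the Jacobi Identity]{Invariant Spinors on
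Homogeneous 3-Sasakian Spaces via the Jacobi Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hofmann's theorem that the invariant spinors on a
simply-connected homogeneous 3-Sasakian space are generated, as an algebra, by
one $1$-form and one $2$-form. The original proof runs through the list of these
spaces, using invariant theory for the classical ones and a computer for the
exceptional ones. Ours consists of one application of the Jacobi identity and an
induction on the degree. We also give short proofs of the two accompanying
theorems, which construct ($3$-)Sasakian structures from Killing spinors and
exhibit a basis of the invariant Killing spinors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A real Killing spinor on a Riemannian spin manifold is a solution of
$\nabla_X\psi=\lambda X\cdot\psi$, where the metric is scaled so that the Killing
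number $\lambda$ equals $\pm\frac12$. Such a spinor forces the metric to be
Einstein \cite{Fri80}, and by B\"ar's work \cite{Bar} it amounts to a parallel
spinor on the metric cone. This ties Killing spinors to Einstein-Sasakian and
3-Sasakian geometry, and Hofmann \cite{Hof} made the relationship explicit in
three theorems. In this article we give simpler proofs of all three, the
principal saving being in the second. The first extends to every dimension the
constructions of Friedrich and Kath in dimensions $5$ and $7$ \cite{FK89,FK90}.
For spinors $\psi_1,\psi_2$, let $\xi_{\psi_1,\psi_2}$ be the vector field dual
to the $1$-form $X\mapsto\Re\langle\psi_1,X\cdot\psi_2\rangle$.

\begin{theorem*}[Hofmann]
Let $\psi_1,\psi_2$ be Killing spinors with the same Killing number. If the
length of $\xi_{\psi_1,\psi_2}$ is locally constant and non-zero, then its
normalization is a Sasakian structure. If a second such pair $\psi_3,\psi_4$ has
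$\xi_{\psi_3,\psi_4}\perp\xi_{\psi_1,\psi_2}$, then the two normalized fields
determine a 3-Sasakian structure. On a simply-connected manifold, all
Einstein-Sasakian structures and all 3-Sasakian structures are obtained in this
way.
\end{theorem*}

The proof in \cite{Hof} uses two results of Semmelmann on conformal Killing forms
\cite{Sem} and, for the converse, certain subbundles of the spinor bundle studied
in \cite{FK90}. We instead differentiate $\xi_{\psi_1,\psi_2}$ twice, and for the
converse we write the spinors down.

The other two theorems concern a simply-connected homogeneous 3-Sasakian space
$M^{4n-1}=G/H$, with Reeb fields $\xi_s$, endomorphisms $\varphi_s$, fundamental
forms $\Phi_s$ ($s=1,2,3$) and horizontal distribution $\cH$. Put
\begin{equation}\label{generators}
y_1:=\tfrac1{\sqrt2}(\xi_2+i\xi_3),\qquad
\omega:=-\tfrac12(\Phi_2|_{\cH}+i\Phi_3|_{\cH}).
\end{equation}

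\begin{theorem*}[Hofmann]
The space $\Sigma_{\inv}$ of invariant spinors on $M$ is closed under the wedge
product, and as an algebra it is isomorphic to the algebra
$\Lambda^{0,\bullet}_{\inv}(T^*_{\C}M)$ of invariant $\varphi_1$-anti-holomorphic
forms. The elements $y_1$ and $\omega$ generate it.
\end{theorem*}

The difficulty is to show that there are no further invariants. In
\cite[Section 5]{Hof} this is done case by case, following the classification of
Boyer, Galicki and Mann \cite{BGM}. The three classical families are handled with
the First Fundamental Theorems of invariant theory and the highest weights of
exterior powers, and the five exceptional spaces are checked by computer. We
treat all the spaces at once and need none of these tools. The Jacobi identity
shows that an invariant horizontal $(0,k)$-form $\alpha$ satisfies
\[
k(2n-k)\,\alpha=2\,\omega\wedge\alpha',
\]
where $\alpha'$ is an invariant horizontal form of degree $k-2$, and the theorem
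follows by induction.

\begin{theorem*}[Hofmann]
With $\omega^{-1}:=0$ and $\omega^0:=1$, the spinors
\begin{equation}\label{psik}
\psi_k:=\omega^{k+1}-i(k+1)\,y_1\wedge\omega^k,\qquad -1\le k\le n-1,
\end{equation}
form a basis of the invariant Killing spinors on $M$; for $n=1$ they are $1$ and
$-iy_1$. Unless $M$ is the round sphere, all of its Killing spinors are
invariant.
\end{theorem*}

In \cite[Section 6]{Hof} these spinors are found by computing with Nomizu maps in
the spin representation. We observe that on the cone $\psi_k$ becomes the
$(k+1)$-st power of a parallel $2$-form, so the Killing equation needs no
computation. The last assertion is due to Kath \cite[Thm.~7.1]{Kath}, who argued
case by case, and in \cite{Hof} it is deduced from B\"ar's count of Killing
spinors, which rests on the classification of holonomy groups. We derive it from
the simplicity of $\fsp(n)$.

Several ideas used below come from earlier work. The identity of Lemma
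\ref{jacobi} is the basic axiom of symplectic triple systems \cite{YA} and of
special symplectic representations \cite{CS,SS}, and its presence on homogeneous
3-Sasakian spaces is known from \cite{DOP,Dra}. The closest antecedent of
Proposition \ref{key} is the observation of Semmelmann and Weingart
\cite[Section 2]{SW} that the hyperk\"ahler part of a quaternionic K\"ahler
curvature tensor drops out of the Weitzenb\"ock endomorphism on the exterior
algebra in question. That observation suggested our argument, which replaces
their Casimir-type operator by an antiderivation, so that only $1$-forms have to
be examined. Kostant's theorem \cite{Kos61}, applied to a Heisenberg nilradical,
offers another and less elementary route to the same proposition. Finally, the
passage to the cone is B\"ar's, the description of parallel spinors on a
hyperk\"ahler manifold as powers of the symplectic form is Wang's \cite{Wang},
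and the operators $A_X$ in Section \ref{sec:killing} are Kostant's \cite{Kos55}.

Section \ref{sec:prelim} fixes notation and states the two pieces of background
that we quote: the description of Sasakian structures on the cone, and the
Lie-theoretic description of homogeneous 3-Sasakian spaces, which is also the
starting point of \cite{Hof}. Sections \ref{sec:structures}, \ref{sec:invariant}
and \ref{sec:killing} prove the three theorems in turn. No result of \cite{Hof}
is used.

\section{Preliminaries}\label{sec:prelim}

We keep the conventions of \cite{Hof}. Metrics are extended complex bilinearly
and are used to identify vectors with $1$-forms. The Clifford relation is
$XY+YX=-2g(X,Y)$, and real vectors act skew-adjointly for the Hermitian product
$\langle\,,\rangle$ on spinors.

\subsection{Spinors as Exterior Forms}

Let $V$ have orthonormal basis $e_1,\dots,e_{2m+1}$, where $m\geq1$, and give
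$\widehat V:=\R e_0\oplus V$ the complex structure $Je_{2j}=e_{2j+1}$. For
$0\le j\le m$ put
\[
x_j:=\tfrac1{\sqrt2}(e_{2j}-ie_{2j+1}),\qquad
y_j:=\tfrac1{\sqrt2}(e_{2j}+ie_{2j+1}).
\]
The spinor module of $\widehat V$ is
$\widehat\Sigma:=\Lambda^\bullet\Span_\C\{y_0,\dots,y_m\}$, with Clifford
multiplication
\[
e_{2j}\star\psi=i(x_j\hook\psi+y_j\wedge\psi),\qquad
e_{2j+1}\star\psi=y_j\wedge\psi-x_j\hook\psi .
\]
The spinor module of $V$ is $\Sigma:=\Lambda^\bullet\Span_\C\{y_1,\dots,y_m\}$.
Its Clifford multiplication, written with a dot, is given by the same formulas
for $j\ge1$, while $e_1$ acts by $i$ on even forms and by $-i$ on odd forms.
Define injective maps $F_\pm\colon\Sigma\to\widehat\Sigma$ by
\[
F_+\psi:=\psi^{\mathrm{even}}+iy_0\wedge\psi^{\mathrm{odd}}
=\psi^{\mathrm{even}}+e_0\star\psi^{\mathrm{odd}},\qquad
F_-\psi:=e_0\star F_+\psi .
\]
The following facts are standard.

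\begin{lemma}\label{model}\leavevmode
\begin{enumerate}[(i)]
\item We have $F_\pm(X\cdot\psi)=\pm e_0\star X\star F_\pm\psi$ for $X\in V$, and
the maps $F_\pm$ are $\Spin(V)$-equivariant.
\item The spin lifts of $\SU(m+1)$ and $\SU(m)$ act on $\widehat\Sigma$ and
$\Sigma$, respectively, by their natural actions on exterior forms.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The operator $e_0\star e_1\star{}$ equals $i$ on $\Sigma$ and $-i$ on
$y_0\wedge\Sigma$, which gives the formula for $F_+$ when $X=e_1$. For
$X\perp e_1$ we have $X\star\psi=X\cdot\psi$, and the formula follows from
$e_0Xe_0=X$. The same relation yields the formula for $F_-$, and then
$F_\pm(X\cdot Y\cdot\psi)=X\star Y\star F_\pm\psi$.

(ii) For $A\in\mathfrak{su}(m+1)$, the spin lift of $A$ and the derivation
induced by $A$ both have commutator $(Av)\star{}$ with $v\star{}$, for all
$v\in\widehat V$. By Schur's lemma they differ by a scalar. This scalar is a
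character of $\mathfrak{su}(m+1)$, so it is zero. The same argument applies to
$\Sigma$.
\end{proof}

\subsection{Sasakian Structures and the Cone Connection}

\begin{definition}
A \emph{Sasakian structure} on $(M,g)$ is a unit Killing field $\xi$ for which
$\eta:=\xi^\flat$ and $\varphi:=-\nabla\xi$ satisfy
\begin{equation}\label{sasaki}
(\nabla_X\varphi)Y=g(X,Y)\xi-\eta(Y)X .
\end{equation}
A \emph{3-Sasakian structure} is an orthonormal triple $\xi_1,\xi_2,\xi_3$ of
Sasakian structures with $[\xi_1,\xi_2]=2\xi_3$ and cyclically. We then write
$\cH:=\{\xi_1,\xi_2,\xi_3\}^\perp$ and $\Phi_s(X,Y):=g(X,\varphi_sY)$.
\end{definition}

Let $E=\R e_0\oplus TM$ be the restriction to $r=1$ of the tangent bundle of the
cone $(\R^+\times M,\,dr^2+r^2g)$, with $e_0:=-\partial_r$. Its Levi-Civita
connection is given by
\[
D_Xe_0=-X,\qquad D_XY=\nabla_XY+g(X,Y)e_0 .
\]

\begin{proposition}[See \cite{Bar,BG}]\label{cone}
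The formulas $Je_0=\xi$ and $JX=\varphi X-\eta(X)e_0$ give a bijection between
Sasakian structures on $(M,g)$ and $D$-parallel orthogonal complex structures $J$
on $E$. The 3-Sasakian structures correspond to triples with $J_1J_2=J_3$. The
cone over an Einstein-Sasakian manifold is K\"ahler and Ricci-flat.
\end{proposition}

Let $M^{2m+1}$ be Sasakian and let $E^{0,1}$ be the $(-i)$-eigenbundle of $J$.
As in \cite{Hof}, the bundle $\Lambda^{0,\bullet}(T^*_\C M)$ of
\emph{anti-holomorphic forms} is the exterior algebra of the $(-i)$-eigenbundle
of $\varphi$. Suppose that $\Lambda^{m+1}E^{0,1}$ has a parallel unit section
$\nu$. The unitary frames with $y_0\wedge\dots\wedge y_m=\nu$ form an
$\SU(m+1)$-structure on $E$ preserved by $D$. Those beginning with $-\partial_r$
form an $\SU(m)$-structure on $M$, and hence determine a spin structure. By Lemma
\ref{model}(ii), its spinor bundle is
\begin{equation}\label{spinorsforms}
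\Sigma M=\Lambda^{0,\bullet}(T^*_\C M).
\end{equation}
In this setting B\"ar's correspondence takes the following form.

\begin{lemma}\label{baer}
For the connection induced by $D$ on $\Lambda^\bullet E^{0,1}$ we have
\[
D_X(F_\pm\psi)=F_\pm\big(\nabla_X\psi\mp\tfrac12X\cdot\psi\big).
\]
Thus $\psi$ is a Killing spinor for $\pm\frac12$ if and only if the form
$F_\pm\psi$ is parallel.
\end{lemma}

\begin{proof}
By Lemma \ref{model}(ii), $\Lambda^\bullet E^{0,1}$ is the spinor bundle of $E$,
and the induced connection is the spin lift of $D$. Extend $\nabla$ to $E$ by
$\nabla e_0=0$. Then $D_X-\nabla_X$ is the map $v\mapsto g(X,v)e_0-g(e_0,v)X$,
whose spin lift is $-\frac12e_0X$. Now apply Lemma \ref{model}(i).
\end{proof}

On a 3-Sasakian manifold $M^{4n-1}$ we take $J=J_1$ and $m=2n-1$. A local
orthonormal frame $e_1,\dots,e_{4n-1}$ is \emph{adapted} if $e_{4p+s}=J_se_{4p}$
for $0\le p\le n-1$ and $s=1,2,3$; in particular $e_s=\xi_s$. In such a frame,
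\begin{equation}\label{Omega}
\Omega:=-\tfrac12\big(g(\cdot,J_2\,\cdot)+ig(\cdot,J_3\,\cdot)\big)
=\sum_{p=0}^{n-1}y_{2p}\wedge y_{2p+1}=y_0\wedge y_1+\omega,
\end{equation}
with $y_1$ and $\omega$ as in \eqref{generators}. The form $\Omega$ is parallel,
so \eqref{spinorsforms} and Lemma \ref{baer} apply with $\nu=\Omega^n/n!$. The
adapted frames belong to the resulting $\SU(m)$-structure.

\subsection{The Lie Algebra of a Homogeneous 3-Sasakian Space}

Let $M^{4n-1}=G/H$ be a simply-connected 3-Sasakian manifold on which a connected
Lie group $G$ acts transitively by automorphisms, and put $o:=eH$. The group $G$
permutes the adapted frames. It therefore acts on the spin structure, and under
\eqref{spinorsforms} its action on spinors is its natural action on forms. We may
divide by the kernel of the action and assume that $G$ is effective.

\begin{theorem}[{\cite[Thm.~1.1]{GRS}; see also \cite{DOP}}]\label{data}
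There are an $\ad$-invariant inner product $B$ on $\fg$ and a $B$-orthogonal
decomposition $\fg=\fh\oplus\fsp(1)\oplus\fg_1$ such that, identifying $T_oM$
with $\fsp(1)\oplus\fg_1$:
\begin{enumerate}[(i)]
\item $\fg$ is $\mathbb Z_2$-graded with even part $\fh\oplus\fsp(1)$ and odd
part $\fg_1$, and $[\fh,\fsp(1)]=0$;
\item $\fsp(1)=\Span\{\xi_1,\xi_2,\xi_3\}$, $\fg_1=\cH_o$, and
$\varphi_s=\ad\xi_s$ on $\fg_1$;
\item $g=2B$ on $\fsp(1)$ and $g=B$ on $\fg_1$.
\end{enumerate}
\end{theorem}

For $X,Y\in\fg_1$, the $\xi_s$-component of $[X,Y]$ is therefore
$2B([X,Y],\xi_s)=2B([\xi_s,X],Y)=-2\Phi_s(X,Y)$. In other words,
\begin{equation}\label{bracket}
[X,Y]\equiv-2\sum_{s=1}^3\Phi_s(X,Y)\,\xi_s\pmod{\fh}.
\end{equation}

\section{From Killing Spinors to (3-)Sasakian Structures and Back}
\label{sec:structures}

Equation \eqref{sasaki} is linear in $\xi$, and it holds for
$\xi_{\psi_1,\psi_2}$ whatever the length of this field. This is the familiar
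fact that Killing spinors give special Killing forms (cf.~\cite{Sem}), and we
check it directly.

\begin{theorem}\label{construction}
Let $\psi_1,\psi_2$ be Killing spinors for the same $\lambda=\pm\frac12$, and
suppose that $\ell:=\|\xi_{\psi_1,\psi_2}\|$ is locally constant and non-zero.
Then $\ell^{-1}\xi_{\psi_1,\psi_2}$ is a Sasakian structure. Two orthogonal
fields obtained in this way are the first two Reeb fields of a unique 3-Sasakian
structure.
\end{theorem}

\begin{proof}
Define a linear functional on the Clifford bundle by
$f(a):=\Re\langle\psi_1,a\cdot\psi_2\rangle$. The Killing equation and the
skew-adjointness of $X$ give $(\nabla_Xf)(a)=\lambda f([a,X])$, where the bracket
is the Clifford commutator. Put $\xi:=\xi_{\psi_1,\psi_2}$ and
$\eta:=\xi^\flat=f|_{TM}$. Then $(\nabla_Y\eta)(Z)=\lambda f([Z,Y])$ is
skew-symmetric, so $\xi$ is a Killing field. Since
$[[Z,Y],X]=4g(X,Z)Y-4g(X,Y)Z$ and $4\lambda^2=1$, a second differentiation gives
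\[
(\nabla^2_{X,Y}\eta)(Z)=\lambda^2f([[Z,Y],X])=g(X,Z)\eta(Y)-g(X,Y)\eta(Z).
\]
This is \eqref{sasaki} for $\varphi=-\nabla\xi$, and it persists after division
by $\ell$.

The last statement is classical \cite{Kuo}. If $J_1,J_2$ correspond to orthogonal
Sasakian structures $\xi_1,\xi_2$, then $S:=J_1J_2+J_2J_1$ is symmetric and
parallel, and $g(Se_0,e_0)=-2g(\xi_1,\xi_2)=0$. Differentiating gives
$g(Se_0,X)=0$ for $X\in TM$, so $Se_0=0$. Differentiating again gives $SX=0$.
Hence $J_3:=J_1J_2$ is a parallel orthogonal complex structure, and Proposition
\ref{cone} applies.
\end{proof}

\begin{theorem}\label{converse}
Every Einstein-Sasakian structure and every 3-Sasakian structure on a
simply-connected manifold is obtained from Theorem \ref{construction}.
\end{theorem}

\begin{proof}
For each Reeb field $\xi$ concerned, it suffices to find a non-zero Killing
spinor $\psi$ for $\lambda=\frac12$ with $\xi\cdot\psi=i\psi$. Indeed, $\psi$ has
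constant length, which we may take to be $1$, and then
\[
g(\xi_{\psi,-i\psi},X)=-\Re\langle\psi,X\cdot\xi\cdot\psi\rangle
=\Re\langle X\cdot\psi,\xi\cdot\psi\rangle=g(\xi,X).
\]
In the Einstein-Sasakian case the cone is Ricci-flat, so $\Lambda^{m+1}E^{0,1}$
is flat. As $M$ is simply-connected, this bundle has a parallel unit section, and
Lemma \ref{baer} applies. The spinor $1$ is as required, because $F_+1=1$ is
parallel and $\xi\cdot1=i$.

In the 3-Sasakian case take the spinor $1$ for $\xi_1$, and
$\psi:=(1+y_1)\wedge e^{i\omega}$ for $\xi_2$, the exponential being taken in the
exterior algebra. By \eqref{Omega}, $F_+\psi=e^{i\Omega}$ is parallel, and
$\xi_2\cdot\psi=i(x_1\hook\psi+y_1\wedge\psi)=i\psi$.
\end{proof}

\section{Invariant Forms and Spinors from the Jacobi Identity}
\label{sec:invariant}

From now on $M^{4n-1}=G/H$ is as in Theorem \ref{data}. Let $U$ and
$\overline U$ be the eigenspaces of $\varphi_1$ on $\fg_1^\C$ for $i$ and $-i$.
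They are $\fh$-invariant and $g$-isotropic, and $g$ identifies $\overline U$ with
$U^*$. The horizontal anti-holomorphic forms at $o$ thus make up
$\Lambda^\bullet U^*$, and by \eqref{Omega} the invariant form $\omega$ is
symplectic on $U$, which has dimension $2n-2$.

\begin{lemma}\label{jacobi}
For each $w\in U$ there is a linear map $U\to\fh^\C$, $u\mapsto h_u$, such that
\begin{equation}\label{triple}
[h_u,v]-[h_v,u]=2\omega(u,v)\,w-\omega(w,u)\,v+\omega(w,v)\,u
\qquad\text{for all }u,v\in U .
\end{equation}
\end{lemma}

\begin{proof}
The maps $\varphi_2$ and $\varphi_3=\varphi_1\varphi_2$ interchange $U$ and
$\overline U$, so $\varphi_3=-i\varphi_2$ on $U$. Hence
$(\Phi_1,\Phi_2,\Phi_3)$ equals $(0,-\omega,i\omega)$ on $U\times U$ and
$(ig,0,0)$ on $\overline U\times U$. Put $y:=\varphi_2w\in\overline U$, so that
$g(y,u)=-\Phi_2(w,u)=\omega(w,u)$, and let $2h_u$ be the $\fh^\C$-component of
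$[y,u]$. Then \eqref{bracket} gives
\[
[y,u]=2h_u-2i\,\omega(w,u)\,\xi_1,\qquad [u,v]=2\omega(u,v)(\xi_2-i\xi_3).
\]
Here $[u,v]$ has no $\fh^\C$-component because $\ad\xi_1$ multiplies it by $2i$.
Since $\varphi_1v=iv$ and $(\varphi_2-i\varphi_3)y=-2w$, we obtain
\[
[[y,u],v]=2[h_u,v]+2\omega(w,u)\,v,\qquad [y,[u,v]]=4\omega(u,v)\,w .
\]
The Jacobi identity $[[y,u],v]-[[y,v],u]=[y,[u,v]]$ is now \eqref{triple}.
\end{proof}

The next proposition replaces the case analysis of \cite{Hof}.

\begin{proposition}\label{key}
Every $\fh$-invariant element of $\Lambda^\bullet U^*$ is a polynomial in
$\omega$.
\end{proposition}

\begin{proof}
Let $(u_a)$ be a basis of $U$ with dual basis $(u^a)$. Each $h\in\fh^\C$ acts on
$\Lambda^\bullet U^*$ as a derivation, with $(h\beta)(v)=-\beta([h,v])$ for
$\beta\in U^*$. Fix $w\in U$, take $h_u$ from Lemma \ref{jacobi}, and consider
the two operators given on $k$-forms by
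\[
\delta\alpha:=-\sum_au^a\wedge(h_{u_a}\alpha),\qquad
\delta'\alpha:=2\,\omega\wedge(w\hook\alpha)-k\,(w\hook\omega)\wedge\alpha .
\]
Both are antiderivations of degree $1$. For $\beta\in U^*$ we have
$(\delta\beta)(u,v)=\beta([h_u,v]-[h_v,u])$, which equals $(\delta'\beta)(u,v)$
by \eqref{triple}. Therefore $\delta=\delta'$. Since $\delta$ annihilates
invariant forms, every invariant $k$-form $\alpha$ satisfies
\begin{equation}\label{firstorder}
k\,(w\hook\omega)\wedge\alpha=2\,\omega\wedge(w\hook\alpha)
\qquad\text{for all }w\in U .
\end{equation}

Define $w_a\in U$ by $w_a\hook\omega=u^a$. The forms $-u_a\hook\omega$ are then
the basis dual to $(w_a)$, so
\[
\sum_au_a\hook(u^a\wedge\alpha)=(2n-2-k)\alpha,\qquad
\sum_a(u_a\hook\omega)\wedge(w_a\hook\alpha)=-k\alpha .
\]
Put $w=w_a$ in \eqref{firstorder}, contract with $u_a$ and sum over $a$. This
gives $k(2n-2-k)\alpha=-2k\alpha+2\,\omega\wedge\alpha'$, that is,
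\[
k(2n-k)\,\alpha=2\,\omega\wedge\alpha',\qquad\text{where }
\alpha':=\sum_au_a\hook(w_a\hook\alpha).
\]
The form $\alpha'$ is invariant, being the contraction of $\alpha$ with the
inverse of $\omega$. It has degree $k-2$ and is zero if $k=1$. As $k(2n-k)\ne0$
for $1\le k\le2n-2$, the result follows by induction on $k$.
\end{proof}

\begin{theorem}\label{invariant}
We have $\Sigma_{\inv}\cong\Lambda^{0,\bullet}_{\inv}(T^*_\C M)$. This algebra is
generated by $y_1$ and $\omega$, and the elements $\omega^k$ and
$y_1\wedge\omega^k$ with $0\le k\le n-1$ form a basis of it.
\end{theorem}

\begin{proof}
The isomorphism is the $G$-equivariant identification \eqref{spinorsforms}. The
listed forms are invariant, and they are linearly independent because
$\omega^{n-1}\ne0$. An invariant form is determined by its value
$\alpha_0+y_1\wedge\alpha_1$ at $o$, where
$\alpha_0,\alpha_1\in\Lambda^\bullet U^*$. Since $\fh$ annihilates $y_1$, both
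$\alpha_0$ and $\alpha_1$ are $\fh$-invariant. By Proposition \ref{key} they are
polynomials in $\omega$, and $\omega^n=0$.
\end{proof}

\section{The Killing Spinors of a Homogeneous 3-Sasakian Space}
\label{sec:killing}

\begin{theorem}\label{basis}
The spinors $\psi_{-1},\dots,\psi_{n-1}$ of \eqref{psik} have Killing number
$\frac12$ and form a basis of the invariant Killing spinors.
\end{theorem}

\begin{proof}
By \eqref{Omega},
\[
F_+\psi_k=\omega^{k+1}+(k+1)\,y_0\wedge y_1\wedge\omega^k=\Omega^{k+1}.
\]
These forms are parallel and linearly independent, so by Lemma \ref{baer} the
$\psi_k$ are linearly independent Killing spinors for $\frac12$. By Theorem
\ref{invariant} they are invariant and, together with
$\omega,\dots,\omega^{n-1}$, they span $\Sigma_{\inv}$. Thus any invariant spinor
$\psi$ satisfies
\[
F_+\psi=\sum_{j=0}^nb_j\Omega^j+\sum_{j=1}^{n-1}c_j\omega^j
\]
with constant coefficients.

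The operator $D_{\xi_1}$ sends $e_0$ to $-\xi_1$ and commutes with the $J_s$. It
therefore preserves the quaternionic line $Q:=\Span\{e_0,\xi_1,\xi_2,\xi_3\}$ and
its complement $\cH$, and so annihilates the $\Lambda^2\cH$-component $\omega$ of
$\Omega$. By Lemma \ref{baer}, $\nabla_{\xi_1}\psi=\frac12\xi_1\cdot\psi$ for
every invariant $\psi$.

If $\psi$ is a non-zero invariant Killing spinor, it follows that its Killing
number is $\frac12$, so $F_+\psi$ is parallel. As $D$ preserves degrees, each
$c_j\omega^j$ is parallel. Differentiating $e_0\hook c_j\omega^j=0$ gives
$X\hook c_j\omega^j=0$ for all $X\in TM$, whence $c_j=0$. So $\psi$ lies in the
span of the $\psi_k$.
\end{proof}

\begin{theorem}\label{allinvariant}
If $M$ is not the round sphere, then every Killing spinor on $M$ is invariant.
\end{theorem}

\begin{proof}
A 3-Sasakian $3$-manifold has constant curvature $1$, so $n\ge2$. The maps
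$F_\pm$ are $G$-equivariant, so by Lemma \ref{baer} it suffices to show that
every parallel section $\Psi$ of $\Lambda^\bullet E^{0,1}$ is invariant. Let $K$
be the space of values of such sections at $o$. Let $\fsp(n)$ be the simple Lie
algebra of skew-symmetric endomorphisms of $E_o$ commuting with the $J_s$.

Regard $X\in\fg$ as a Killing field. Its Lie derivative acts on sections of $E$,
with $\cL_Xe_0=0$, and on sections of $\Lambda^\bullet E^{0,1}$. The difference
$A_X:=D_X-\cL_X$ is tensorial:
\[
A_Xe_0=-X,\qquad A_XY=\nabla_YX+g(X,Y)e_0 .
\]
It annihilates $g$ and the $J_s$, so its value at $o$ lies in $\fsp(n)$. If
$\Psi$ is parallel then so is $A_X\Psi=-\cL_X\Psi$. Hence $A_XK\subseteq K$.

For $X,Y,Z\in\fg_1$, the Koszul formula for Killing fields reads
\[
2g(\nabla_YX,Z)=g([Y,X],Z)+g([Y,Z],X)+g([X,Z],Y),
\]
and this vanishes at $o$ by Theorem \ref{data}(i). So at $o$ the map $A_X$ sends
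$\cH$ into $Q$. It also sends $Q$ into $\cH$, because $A_Xe_0=-X$. As $X$ ranges
over $\fg_1$, these maps fill out the off-diagonal part $\fp$ of the symmetric
decomposition $\fsp(n)=\fsp(Q)\oplus\fsp(\cH)\oplus\fp$. Now $\fp+[\fp,\fp]$ is a
non-zero ideal, so it equals $\fsp(n)$, and $K$ is an $\fsp(n)$-module.

The curvature of $D$ at $o$ takes values in $\fsp(n)$, annihilates $K$, and
satisfies
\[
R^D(X,Y)Z=R(X,Y)Z-g(Y,Z)X+g(X,Z)Y\qquad\text{for }X,Y,Z\in T_oM .
\]
It is non-zero, since otherwise the simply-connected homogeneous space $M$ would
have constant curvature $1$ and be the round sphere. The representation of
$\fsp(n)$ on $K$ thus has a non-zero kernel, and by simplicity it is trivial.
Consequently, for every $X\in\fg$ the parallel section $\cL_X\Psi=-A_X\Psi$
vanishes at $o$, and hence everywhere. As $G$ is connected, $\Psi$ is invariant.
\end{proof}

\begin{remark}
For $n\ge2$, the spinors that induce $\xi_2$ and $\xi_3$ are obtained in
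\cite[Section 6]{Hof} by solving recursions. Under $F_+$ they become
$\sin\Omega$, $\cos\Omega$ and $\sinh\Omega$, $\cosh\Omega$, respectively.
\end{remark}

\end{document}
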